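\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

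\title[Multiphase quadrature domains: a short proof]{Multiphase quadrature
domains:\\ a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the existence and uniqueness theorems
of Kow, Shahgholian and Sj\"odin for strong multiphase quadrature domains.
For existence we change the usual energy of segregated states, so that each
phase is attracted by its own measure and repelled by the others. The
Euler--Lagrange inequality then contains the full measures, wherever the phases
lie, and the interior support condition follows from Jensen's formula. No
constraint involving the measures is needed. Uniqueness follows from the
maximum principle, applied to the distance between two solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$. For an open set $D\subset\R^n$, let $\M(D)$ consist of the finite
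positive measures with compact support in $D$. We write $|E|$ for the Lebesgue
measure of $E$ and identify a function with the measure of which it is the
density. Differential inequalities are meant in the sense of distributions,
and LSC stands for lower semicontinuous.

In the one-phase theory, a bounded open set $\omega$ is a \emph{strong
quadrature domain} for subharmonic functions with respect to $\mu\in\M(\omega)$
if there is an LSC function $W\ge0$ such that
\begin{equation}\label{eq:one}
\Delta W=\chi_\omega-\mu\quad\text{in }\R^n,\qquad \omega=\{W>0\}.
\end{equation}
The model example is a ball with a point mass at its center; see \cite{GS05}
for a survey. Two phases were introduced in \cite{EPS11}, and existence and
uniqueness for them were established by partial balayage in \cite{GS12}.
The variational study of three or more phases began in \cite{AS16}; see also
\cite{KS24}, and \cite{DSS26} for the regularity of triple junctions. The
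constructions in \cite{AS16,KS24} do not place each measure inside its own
phase. Kow, Shahgholian and Sj\"odin \cite{KSS26} recently gave a definition
that includes this requirement, and proved existence and uniqueness for it.

To state the definition, let $m\ge2$. For an $m$-tuple of numbers, functions
or measures we write, as in \cite{CTV05},
\[
\hat a_j=a_j-\sum_{\ell\ne j}a_\ell .
\]

\begin{definition}[{\cite[Definition 1.1]{KSS26}}]\label{def:QD}
Let $Q_1,\dots,Q_m$ be bounded, open and pairwise disjoint, and let
$\mu_j\in\M(Q_j)$. These sets form a \emph{(strong) $m$-phase quadrature
domain} for $\mu_1,\dots,\mu_m$ if there are locally integrable LSC functions
$u_j\colon\R^n\to[0,\infty]$ with $Q_j=\{u_j>0\}$ and
\begin{equation}\label{eq:QD}
\Delta\hat u_j\le\sgn\hat u_j-\hat\mu_j\quad\text{in }\R^n,\qquad j=1,\dots,m.
\end{equation}
\end{definition}

Here $\sgn0=0$, so that $\sgn\hat u_j=\chi_{Q_j}-\sum_{\ell\ne j}\chi_{Q_\ell}$,
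and \eqref{eq:QD} is the inequality of \cite{KSS26} rearranged. We allow zero
measures and empty phases. Then \eqref{eq:one} says exactly that
$(\omega,\emptyset)$ is a two-phase quadrature domain for $(\mu,0)$, so one
phase needs no separate treatment. Throughout, $K_j=\supp\mu_j$ and
$K=\bigcup_jK_j$.

\begin{remark}\label{rem:rep}
The definition still holds if $u_j$ is reset to $0$ at one point of
$Q_j\setminus K_j$. Uniqueness of the sets therefore presupposes a choice of
representative. We take the largest LSC one,
\[
u_j^*(x)=\lim_{r\to0}\ \essinf_{B_r(x)}u_j .
\]
We have $u_j^*\ge u_j$, with equality at Lebesgue points. So the bounded open
sets $\{u_j^*>0\}$ contain the $Q_j$ and differ from them by null sets. They
are therefore pairwise disjoint, and again form a quadrature domain.
Uniqueness below refers to the normalization $u_j=u_j^*$. Without it, the
statement holds up to null sets.
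\end{remark}

The purpose of this paper is to give short proofs of the three main theorems
of \cite{KSS26}, which carry the same numbers there.

\begin{theorem}\label{thm:unique}
Measures $\mu_1,\dots,\mu_m\in\M(\R^n)$ admit at most one $m$-phase quadrature
domain.
\end{theorem}

\begin{theorem}\label{thm:conc}
Suppose that $\mu_1,\dots,\mu_m\in\M(\R^n)$ satisfy
\begin{equation}\label{eq:conc}
\limsup_{r\to0}\frac{\mu_j(B_r(x))}{|B_r|}>2^n\qquad\text{for all $j$ and all }x\in K_j.
\end{equation}
Then each $\mu_j$ has exactly one strong one-phase quadrature domain
$\omega_j$. If also $K_j\cap\overline{\omega_\ell}=\emptyset$ whenever
$\ell\ne j$, then $\mu_1,\dots,\mu_m$ admit an $m$-phase quadrature domain.
\end{theorem}

\begin{theorem}\label{thm:points}
Finite sums of positive point masses $\mu_1,\dots,\mu_m$ with pairwise disjoint
supports always admit an $m$-phase quadrature domain.
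\end{theorem}

We also recover the more technical existence criterion
\cite[Corollary 5.11]{KSS26}, with a better constant, in
Theorem~\ref{thm:ball}.

The papers \cite{AS16,KSS26} minimize
$\sum_i\int(\frac12|\nabla u_i|^2+u_i-\mu_iu_i)$ over segregated states. In the
resulting inequality $\mu_j$ appears only on $\{u_j>0\}$, so it has no effect
once another phase covers $K_j$. This leads \cite{KSS26} to a second
minimization problem, over a non-closed class defined by the measures, and to
an analysis of its minimizers near $K$.

Our new step is to \emph{replace $\mu_i$ by $\hat\mu_i$ in the energy}. This
changes nothing for states in which every $u_i$ vanishes on the supports of the
other measures. But the minimizer now satisfies
$-\Delta\hat u_j\ge\mu_j-1$ near $K_j$ in all cases. A point mass of $\mu_j$,
for instance, is then a pole of $\hat u_j$, and so lies in the interior of the
$j$-th phase. We need no partial balayage, quasi-continuity, thinness or Kato
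inequality.

Several ingredients are borrowed. For $m=2$ the modified energy is the
two-phase membrane energy (see \cite{PSU12}) with source $\mu_1-\mu_2$. The
variation used in Section~\ref{sec:min} is of the type found in
\cite{CTV05,AS16}, and is the one in \cite[Lemma 3.3]{KSS26}. Comparison with
one phase and mollification of the measures are used as in \cite{AS16}. Our
uniqueness proof adapts the maximum principle argument that Arakelyan and
Bozorgnia \cite{AB17} gave for segregated harmonic functions, for which
uniqueness is due to Wang and Zhang \cite{WZ10}. The proofs below rely only on
textbook facts.

\section{Segregated states}\label{sec:seg}

We first recall three facts about superharmonic functions; see
\cite[Chapters 3 and 4]{AG01} and \cite[Theorems 4.1.8 and 4.1.9]{Hor03}.
Let $\Omega$ be open.

\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item If $f\in L^1_{\loc}(\Omega)$ and $\Delta f\le C$, then $f$ has a
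\emph{precise representative} $w$, for which $w-C|x|^2/2n$ is superharmonic.
It is LSC and is everywhere the limit of its averages over shrinking balls.
In particular, every point where $w$ is finite is a Lebesgue point.
\item (Jensen's formula.) If moreover $-\Delta w\ge\mu-1$ in $\Omega$, with
$\mu\ge0$, and $\overline{B_R(x)}\subset\Omega$, then the mean $A$ of $w$ over
$\partial B_R(x)$ is finite, and
\[
w(x)\ge A+\int_0^R\frac{\mu(B_t(x))-|B_t|}{n|B_1|\,t^{n-1}}\dd t .
\]
\item A sequence of superharmonic functions that is bounded in
$L^1_{\loc}(\R^n)$ has a subsequence converging in $L^1_{\loc}(\R^n)$.
\end{enumerate}

Let $\Sigma=\{a\in[0,\infty)^m:a_ia_j=0\text{ for }i\ne j\}$. A
\emph{segregated state} is a locally integrable map $\bu=(u_1,\dots,u_m)$ with
values in $\Sigma$. For $a,b\in\Sigma$ one checks at once that
\begin{gather}
a_j=(\hat a_j)^+,\qquad |\hat a_j|=\sum_ia_i,\qquad
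\hat a_j=-\max_{i\ne j}\hat a_i,\label{eq:alg}\\
\hat a_j-\hat b_j=\sum_i|a_i-b_i|\quad\text{if }a_j>b_j.\label{eq:dist}
\end{gather}

\begin{lemma}\label{lem:cont}
If a segregated state satisfies $\Delta\hat u_j\le C$ in $\Omega$ for all $j$,
then it has a continuous representative in $\Omega$.
\end{lemma}

\begin{proof}
Let $w_j$ be the precise representative of $\hat u_j$. By \eqref{eq:alg},
$w_j=-\max_{i\ne j}w_i$ a.e. The $w_i$ are locally bounded below, so this shows
that they are also locally bounded above. Every point is then a Lebesgue point
of both sides, and the identity holds everywhere. Its left side is lower and
its right side upper semicontinuous. Hence $w_j$ is continuous, and $u_j=w_j^+$
a.e.
\end{proof}

Let $\sigma$ be the right derivative of $t\mapsto|t|$, that is, $\sigma=1$ on
$[0,\infty)$ and $\sigma=-1$ on $(-\infty,0)$. Minimization will produce
$\sigma$ in place of $\sgn$, and the next lemma removes the difference. It can
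also be deduced from a general theorem on level sets \cite{APR20}. We give a
direct proof, using the standard nondegeneracy argument for the obstacle
problem.

\begin{lemma}\label{lem:sgn}
If a segregated state satisfies $\Delta\hat u_j\le\sigma(\hat u_j)$ in $\Omega$
for all $j$, then $\Delta\hat u_j\le\sgn\hat u_j$ in $\Omega$ for all $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cont} we may take $\bu$ continuous. Put $s=\sum_iu_i$ and
$Z=\{s=0\}$. In $\{u_j>0\}$ we have $s=\hat u_j=-\hat u_k$ for $k\ne j$, and the
inequalities for $j$ and $k$ give $\Delta s=1$. Thus $s$ is continuous,
non-negative, and subharmonic where it is positive. So it is subharmonic in
$\Omega$.

We claim that every density point $x$ of $Z$ is interior to $Z$. Let
$S(r)=\sup_{B_r(x)}s$. The mean value inequality on the balls $B_r(y)$,
$y\in B_r(x)$, gives
\[
S(r)\le\frac{|B_{2r}(x)\setminus Z|}{|B_r|}\,S(2r)\le\frac18\,S(2r)
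\qquad\text{for small }r,
\]
so $S(r)=O(r^3)$. Now suppose that $s(y)>0$ for some $y\in B_r(x)$. The function
$s-|\cdot-y|^2/2n$ is harmonic in $B_r(y)\setminus Z$, positive at $y$ and
non-positive on $Z$. Hence it is positive somewhere on $\partial B_r(y)$, and
$S(2r)>r^2/2n$. This is impossible for small $r$, which proves the claim.

Consequently $\chi_Z=\chi_{\operatorname{int}Z}$ a.e. The positive measure
$\sigma(\hat u_j)-\Delta\hat u_j$ equals Lebesgue measure on
$\operatorname{int}Z$, so it dominates $\chi_Z$. Since
$\sigma(\hat u_j)-\chi_Z=\sgn\hat u_j$, the lemma follows.
\end{proof}

\section{A minimization problem}\label{sec:min}

Let $U^\mu=\Psi(|\cdot|)*\mu$ be the Newtonian potential (logarithmic if
$n=2$), normalized by $-\Delta U^\mu=\mu$. Fix $M>0$ with $\mu_j(\R^n)\le M$ for
all $j$, and define $\rho$ by $|B_\rho|=M$. Set
$h_j=U^{\mu_j}-U^{\mu_j*\chi_{B_\rho}/M}$. Since $\mu_j*\chi_{B_\rho}\le M$, and
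by Newton's theorem,
\begin{equation}\label{eq:h}
\Delta h_j\le1-\mu_j,\qquad
0\le h_j(y)\le\int\bigl(\Psi(|y-z|)-\Psi(\rho)\bigr)^+\dd\mu_j(z).
\end{equation}
In particular $h_j$ vanishes outside the $\rho$-neighborhood of $K_j$.

The following proposition requires no hypothesis on the measures.

\begin{proposition}\label{prop:main}
For any $\mu_1,\dots,\mu_m\in\M(\R^n)$ there is a segregated state $\bu$ with
compact support such that, for every $j$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Delta\hat u_j\le\sigma(\hat u_j)-\hat\mu_j$ in $\R^n$;
\item $u_j\le h$ a.e.\ whenever $0\le h\in L^1_{\loc}(\R^n)$ and
$\Delta h\le1-\mu_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
A superscript $\eps\in(0,1)$ on $\mu_j$, $h$ or $h_j$ denotes convolution with
a standard mollifier supported in $B_\eps$. Let $F$ be the closed
$(\rho+1)$-neighborhood of $K$, and let $B\supset F$ be an open ball. Minimize
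\[
\J(\bu)=\sum_i\int_B\Bigl(\tfrac12|\nabla u_i|^2+u_i-\hat\mu_i^\eps u_i\Bigr)\dd x
\]
over the segregated states in $H^1_0(B)^m$. The functional is coercive and
weakly LSC, and the class is weakly closed by Rellich's theorem. So there is a
minimizer $\bu$, which we extend by zero.

\smallskip\noindent\emph{Step 1: the upper bound.}
Let $h$ be as in (b) and put $g=(u_j-h^\eps)^+\in H_0^1(B)$. Replacing $u_j$ by
$u_j-g=\min\{u_j,h^\eps\}$ preserves segregation, and lowers $\J$ by
\[
\int_B\Bigl(\tfrac12|\nabla g|^2+(1-\hat\mu_j^\eps-\Delta h^\eps)\,g\Bigr)\dd x
\ \ge\ \tfrac12\int_B|\nabla g|^2\dd x,
\]
because $\Delta h^\eps\le1-\mu_j^\eps\le1-\hat\mu_j^\eps$. Hence $g=0$, that is,
$u_j\le h^\eps$. Taking $h=h_j$ shows that $\bu=0$ outside $F$.

\smallskip\noindent\emph{Step 2: the differential inequality.}
Fix $j$. By \eqref{eq:alg} and the symmetry
$\sum_i\hat\mu_i^\eps u_i=\sum_i\mu_i^\eps\hat u_i$, every competitor satisfies
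\[
\J(\bu)=\int_B\Bigl(\tfrac12|\nabla\hat u_j|^2+|\hat u_j|
-\sum_i\mu_i^\eps\hat u_i\Bigr)\dd x .
\]
For $0\le\psi\in C_c^\infty(B)$ and $t>0$ put
\[
z_j=(\hat u_j+t\psi)^+,\qquad z_\ell=(u_\ell-t\psi)^+\quad(\ell\ne j).
\]
Then $\bz$ is a segregated state with $\hat z_j=\hat u_j+t\psi$. Since
$z_j\ge u_j$ and $z_\ell\le u_\ell$, we have
$\sum_i|z_i-u_i|=\hat z_j-\hat u_j=t\psi$, and so
$\hat z_\ell\ge\hat u_\ell-t\psi$ for $\ell\ne j$. Therefore
$\sum_i\mu_i^\eps(\hat z_i-\hat u_i)\ge t\psi\hat\mu_j^\eps$, and
\[
0\le\J(\bz)-\J(\bu)\le\int_B\Bigl(t\nabla\hat u_j\cdot\nabla\psi
+\tfrac{t^2}2|\nabla\psi|^2+|\hat u_j+t\psi|-|\hat u_j|-t\psi\hat\mu_j^\eps\Bigr)\dd x .
\]
Dividing by $t$ and letting $t\to0$ gives
\begin{equation}\label{eq:EL}
\Delta\hat u_j\le\sigma(\hat u_j)-\hat\mu_j^\eps
\end{equation}
in $B$. Outside $F$ this reads $0\le1$, so it holds in $\R^n$.

\smallskip\noindent\emph{Step 3: the limit $\eps\to0$.}
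Denote the minimizer by $\bu^\eps$ and put $\nu=\sum_i\mu_i$. By \eqref{eq:EL}
the functions $\hat u_j^\eps+U^{\nu^\eps}-|x|^2/2n$ are superharmonic. They are
bounded in $L^1_{\loc}$, since $0\le u_i^\eps\le h_i^\eps$ and
$U^{\nu^\eps}\to U^\nu$ in $L^1_{\loc}$. By (S3), along some sequence $\eps\to0$
all the $\hat u_j^\eps$, and hence all the $u_j^\eps=(\hat u_j^\eps)^+$,
converge in $L^1$ and a.e. The limit $\bu$ is a segregated state supported in
$F$, and it inherits (b) from Step~1. Since $\sigma$ is bounded and upper
semicontinuous, (a) follows from \eqref{eq:EL} and Fatou's lemma.
\end{proof}

Suppose now that the $K_j$ are pairwise disjoint, and let $\bu$ be given by
Proposition~\ref{prop:main}. By (a),
\begin{equation}\label{eq:w}
-\Delta\hat u_j\ge\mu_j-1\quad\text{in }\Omega_j:=\R^n\setminus\bigcup_{\ell\ne j}K_\ell .
\end{equation}
We denote by $w_j$ the precise representative of $\hat u_j$ in $\Omega_j$.

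\begin{corollary}\label{cor:crit}
If $w_j>0$ on $K_j$ for every $j$, then the sets
$Q_j=\{x\in\Omega_j:w_j(x)>0\}$ form an $m$-phase quadrature domain for
$\mu_1,\dots,\mu_m$.
\end{corollary}

\begin{proof}
The set $Q_j$ is open, contains $K_j$, and $u_j>0$ a.e.\ in it. So the $Q_j$ are
bounded and pairwise disjoint. We have $u_j=w_j^+$ a.e.\ in $\Omega_j$, and
$u_j=0$ a.e.\ in $Q_\ell\supset K_\ell$ for $\ell\ne j$. Hence $u_j$ is
represented by the LSC function equal to $w_j$ in $Q_j$ and to $0$ elsewhere.
In $\bigcup_iQ_i$ no $\hat u_j$ vanishes, so there (a) is \eqref{eq:QD}. In
$\R^n\setminus K$, \eqref{eq:QD} follows from (a) and Lemma~\ref{lem:sgn}.
These two open sets cover $\R^n$.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}

Let $(Q_j,u_j)$ and $(Q_j',v_j)$ be two solutions, normalized as in
Remark~\ref{rem:rep}. In $Q_j$ we have $\hat u_k=-\hat u_j$ and
$\hat\mu_k=-\hat\mu_j$ for $k\ne j$. Thus \eqref{eq:QD}, used for $j$ and $k$,
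gives
\begin{equation}\label{eq:eq}
\Delta\hat u_j=1-\hat\mu_j\quad\text{in }Q_j,\qquad\text{while}\qquad
\Delta\hat v_j\le1-\hat\mu_j\quad\text{in }\R^n.
\end{equation}
The same holds with the two solutions interchanged.

The difference $\bu-\bv$ has a continuous representative $(g_1,\dots,g_m)$ on
$\R^n$. Indeed, outside $K$ this follows from Lemma~\ref{lem:cont}. In the
neighborhood $Q_j\cap Q_j'$ of $K_j$, the $j$-th component is harmonic by
\eqref{eq:eq} and the others vanish. So $d=\sum_i|g_i|$ is continuous and has
compact support.

Suppose that $N=\max d>0$, and let $d(x)=N$. After interchanging the solutions
if necessary, some $g_j$ is positive in a ball $B$ centered at $x$. Since
$u_j\ge g_j$ a.e., the normalization gives $B\subset Q_j$. By \eqref{eq:dist},
$d=\hat u_j-\hat v_j$ a.e.\ in $B$, so $d$ is subharmonic in $B$ by
\eqref{eq:eq}. The strong maximum principle gives $d=N$ in $B$. The non-empty
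compact set $\{d=N\}$ is therefore open, which is absurd. Hence $\bu=\bv$ a.e.,
and by the normalization $\bu=\bv$ everywhere and $Q_j=Q_j'$.\qed

\section{Proof of Theorem \ref{thm:conc}}

We first observe that, in the setting of Corollary~\ref{cor:crit} and under
\eqref{eq:conc},
\begin{equation}\label{eq:pos}
\text{if $x\in K_j$ and $\hat u_j\ge0$ a.e.\ near $x$, then $w_j(x)>0$.}
\end{equation}
Indeed, choose a small $r$ with $\mu_j(B_r(x))>|B_{2r}|$. For $r\le t\le2r$ we
then have $\mu_j(B_t(x))/|B_t|\ge(2r/t)^n\ge4r^2/t^2$. Since $w_j\ge0$ near $x$,
\eqref{eq:w} and (S2) with $R=2r$ give
\[
n\,w_j(x)\ge\int_r^{2r}\frac{4r^2}{t}\dd t-\int_0^{2r}t\dd t=(4\log2-2)\,r^2>0 .
\]

Now apply Proposition~\ref{prop:main} to the pair $(\mu_j,0)$. By (b) with
$h=0$, the second component of the resulting state vanishes. So \eqref{eq:pos}
and Corollary~\ref{cor:crit} produce a solution $(\omega_j,W_j)$ of
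\eqref{eq:one} for $\mu_j$. It is unique by Theorem~\ref{thm:unique}.

Finally, assume that $K_j\cap\overline{\omega_\ell}=\emptyset$ for $\ell\ne j$.
The supports are then disjoint, since $K_\ell\subset\omega_\ell$. Apply
Proposition~\ref{prop:main} to $\mu_1,\dots,\mu_m$. By (b), $u_\ell\le W_\ell$,
so $u_\ell=0$ a.e.\ near $K_j$ for every $\ell\ne j$. Thus $w_j>0$ on $K_j$ by
\eqref{eq:pos}, and Corollary~\ref{cor:crit} completes the proof.\qed

\section{Proof of Theorem \ref{thm:points}}

Let $x\in K_j$. Then $\mu_j(B_t(x))\ge\mu_j(\{x\})>0$ for all $t>0$, and
$\int_0^Rt^{1-n}\dd t=\infty$. By \eqref{eq:w} and (S2), $w_j(x)=+\infty$. So
Corollary~\ref{cor:crit} applies.\qed

\begin{remark}
The same proof works for any measures with disjoint supports such that
$\int_0^1t^{1-n}\mu_j(B_t(x))\dd t=\infty$ for all $j$ and all $x\in K_j$.
Arc length measures on disjoint line segments in $\R^3$ are an example.
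\end{remark}

In \cite{KSS26}, Theorem~\ref{thm:points} is deduced from a criterion for
bounded measures. We did not need that criterion, but it too follows from
Corollary~\ref{cor:crit}, by a radial barrier similar to the one in
\cite[Theorem 5.9]{KSS26}.

\begin{theorem}\label{thm:ball}
Let $\mu_1,\dots,\mu_m\in\M(\R^n)\cap L^\infty$ have pairwise disjoint supports
$K_j=\overline{A_j}$, where $A_j$ is open and non-empty and $\mu_j\ge1$ a.e.\ in
$A_j$. Let $M=\max_j\mu_j(\R^n)=|B_\rho|$. Suppose that, for each $j$, every
point of $\partial A_j$ lies in a ball $\overline{B_\delta(x)}$ for which there
are $R>\delta$ and $C>1$ with
\begin{gather*}
\mu_j\ge C\ \text{ a.e.\ in }B_\delta(x),\qquad
\mu_\ell(B_{2R}(x))=0\ \text{ for }\ell\ne j,\\
(C-1)|B_\delta|\bigl(\Psi(\delta)-\Psi(R)\bigr)>L:=M\bigl(\Psi(R)-\Psi(\rho)\bigr)^+.
\end{gather*}
Then $\mu_1,\dots,\mu_m$ admit an $m$-phase quadrature domain.
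\end{theorem}

Corollary 5.11 of \cite{KSS26} has $M(\Psi(R)-\Psi(2R_2))$ in place of $L$,
where $R_2>\rho+\diam K$. That quantity exceeds $L$, because $2R\le\diam K$.
So Theorem~\ref{thm:ball} contains it.

\begin{proof}[Proof of Theorem \ref{thm:ball}]
By (a) and Lemma~\ref{lem:cont}, we may take the state $\bu$ of
Proposition~\ref{prop:main} to be continuous in $\R^n$. Then $w_j=\hat u_j$.
Consider one of the given balls, and translate so that $x=0$. By (b) and
\eqref{eq:h}, $u_\ell\le L$ on $\overline{B_R}$ for $\ell\ne j$. Since the state
is segregated, $\hat u_j\ge-L$ there.

Choose $\tau\in(\delta,R)$ so close to $\delta$ that $a=C|B_\delta|-|B_\tau|$
satisfies $a(\Psi(\tau)-\Psi(R))>L$. Put
\[
\lambda=C\chi_{B_\delta}-\chi_{B_\tau},\qquad b=U^\lambda-a\Psi(\tau).
\]
The radial function $b$ is strictly decreasing, because $\lambda(B_t)>0$ for all
$t>0$. Outside $B_\tau$ it equals $a(\Psi(|\cdot|)-\Psi(\tau))$. Thus
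$\{b>0\}=B_\tau$, and $b<-L\le\hat u_j$ on $\partial B_R$.

In the open set $G=B_R\cap\{\hat u_j<b\}$ we have
$\sigma(\hat u_j)\le\chi_{B_\tau}$, so (a) gives
$-\Delta\hat u_j\ge\lambda=-\Delta b$ there. As $\hat u_j=b$ on $\partial G$, the
minimum principle shows that $G$ is empty. Hence $\hat u_j\ge b>0$ on
$\overline{B_\delta}$.

It follows that $\hat u_j>0$ on $\partial A_j$. By \eqref{eq:w}, $\hat u_j$ is
superharmonic in $A_j$, so it is positive on $K_j$. Now apply
Corollary~\ref{cor:crit}.
\end{proof}

\end{document}
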